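# The collapse threshold of the higher-order nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the periodic higher-order nonlinear Schrödinger (NLS) equation with linear gain or loss $\gamma$ and nonlinear gain $\delta>0$. Solutions of initial mean power $P_0$ are known to collapse if $\gamma>\gamma^*=-\delta P_0$, and $\gamma^*$ has been proposed as the boundary between collapse and decay. We show that, without the Raman term, this fails for every datum other than a plane wave. At small amplitude, the threshold and the collapse time are governed by an explicit spectral functional $\Lambda\in[P_0,2P_0)$. For the third-order equation without derivative nonlinearities, and data of any power with sufficiently small Fourier coefficients, we prove that a unique value $\gamma_c\approx-\delta\Lambda$ separates collapse from exponential decay. At $\gamma=\gamma_c$, every such datum that is not real analytic produces a global solution whose power tends to $|\gamma_c|/2\delta$ and whose positive Sobolev norms all tend to infinity.

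**Keywords:** collapse, threshold dynamics, growth of Sobolev norms, nonlinear optics

## 1. Introduction

We study the boundary between finite-time collapse and decay for the equation

$$u_t+\frac s2\mathrm iu_{xx}-\mathrm i|u|^2u=\gamma u+\delta|u|^2u+\beta u_{xxx}+\mu(|u|^2u)_x+(\nu-\mathrm i\sigma_R)u(|u|^2)_x,\tag{1.1}$$

where $s=\pm1$, the parameters are real, and $\delta>0$. The field satisfies

$$u(x+2L,t)=u(x,t),\qquad u(x,0)=u_0(x)\not\equiv0.\tag{1.2}$$

We write $u=\sum_k\hat u_k(t)e^{\mathrm i\xi_kx}$ with $\xi_k=\pi k/L$, and set

$$P(t)=\frac1{2L}\int_{-L}^L|u|^2dx,\qquad P_0=P(0),\qquad A_0=\max_k|\hat u_k(0)|.$$

In fiber optics, Eq. (1.1) models short pulses subject to third-order dispersion ($\beta$), nonlinear dispersion ($\mu,\nu$) and Raman scattering ($\sigma_R$) [1, 2]. When $\gamma<0<\delta$, loss dominates weak fields and gain dominates strong ones.

Achilleos et al. [1] proved that the lifespan obeys

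$$T_{\max}\le\frac1{2\gamma}\log\Big(1+\frac\gamma{\delta P_0}\Big)\qquad\text{if }\gamma>\gamma^*=-\delta P_0.\tag{1.3}$$

Such expressions are read as limits at $\gamma=0$. They proposed, with numerical support, that $\gamma^*$ separates collapse from decay. The same criterion and proposal appear in [3] without the higher-order terms, and in [4] on a lattice. To our knowledge, (1.3) has remained the best collapse criterion for (1.1)–(1.2), and the dynamics on the threshold has not been determined.

Related work includes lifespan estimates on tori [5], blow-up constructions in the whole space [6], and lower bounds for small-data lifespans on the line [7]. Kishimoto and Tsutsumi [8] showed, for $\gamma=\delta=\nu=0$, that the Raman term makes the periodic problem unsolvable for some Sobolev data. We therefore take $\sigma_R=0$ whenever existence of solutions is needed.

Our results are arranged as follows. Section 2.1 shows that collapse extends strictly below $\gamma^*$ for every datum that is not a plane wave (Theorem 2.2). It then introduces the functional

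$$\Lambda(u_0)=\Big(\int_0^\infty\prod_{k\in\mathbb Z}\big(1+\lambda|\hat u_k(0)|^2\big)^{-2}d\lambda\Big)^{-1},\qquad 2P_0-A_0^2\le\Lambda<2P_0.\tag{1.4}$$

At small amplitude, for all $\mu,\nu$ and all but countably many $\beta$, replacing $P_0$ by $\Lambda$ makes both the threshold and the time in (1.3) asymptotically exact (Theorem 2.4). Section 2.2 contains the main result, Theorem 2.5, which classifies the dynamics for every $\gamma$ when $\mu=\nu=0$. It allows large power and large amplitude, provided that $A_0$ is small. Section 3 evaluates $\Lambda$ on the three families of data considered in [1].

Several tools come from earlier work. Resonant averaging on finite slow-time intervals is developed in [9, 10]. The averaged system is a time-reversed mode-competition model of Lamb's type [11], and in finite dimensions its threshold is Hirsch's carrying simplex [12]. We also use Bourgain's spaces [13], the Fourier–Lebesgue approach of Christ [14] and Grünrock–Herr [15], differentiation by parts [16], and invariant cones as in [17]. The new ingredients are (1.4), a cone adapted to this problem, and a counting argument that controls the full equation for infinite time.

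## 2. Conditions for collapse and decay

### 2.1. A spectral functional for collapse in finite time

For $\sigma_R=0$, the first-order terms of (1.1) are $(2\mu+\nu)|u|^2u_x+(\mu+\nu)u^2\bar u_x$. They form a symmetric hyperbolic system for $(\operatorname{Re}u,\operatorname{Im}u)$, and the dispersive terms are skew-adjoint with constant coefficients. Kato's theory [18] and the usual energy estimate give the following standard statement in the periodic Sobolev spaces $H^j$.

**Theorem 2.1.** *Let $\sigma_R=0$ and $u_0\in H^j$, with $j\ge2$ an integer. There is a unique maximal solution $u\in C([0,T_{\max}),H^j)$. It depends continuously on $(u_0,\gamma)$, continues as long as its $H^2$ norm is bounded, and satisfies*

$$\|u(t)\|_{H^j}\le\|u(t_0)\|_{H^j}\exp\int_{t_0}^t\big(\gamma+C_j\|u\|_{H^2}^2\big)dt'.\tag{2.1}$$

*If $\mu=\nu=0$, the same holds for $j\ge1$, with $H^1$ in place of $H^2$.*

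The power balance of [1], valid for all values of the coefficients, can be written as

$$P'=2\gamma P+2\delta P^2+\frac\delta L\int_{-L}^L(|u|^2-P)^2dx.\tag{2.2}$$

Dropping the integral gives $(e^{2\gamma t}/P)'\le-2\delta e^{2\gamma t}$. Hence, as in [1],

$$\gamma+\delta P(t_1)>0\quad\Longrightarrow\quad T_{\max}<\infty,\qquad2\delta\int_{t_1}^{T_{\max}}e^{2\gamma t}dt\le\frac{e^{2\gamma t_1}}{P(t_1)}.\tag{2.3}$$

**Theorem 2.2.** *Let $\beta,\mu,\nu,\sigma_R$ be arbitrary, and let $u_0\in H^3$ not be of the form $ce^{\mathrm i\xi_kx}$. For $\gamma=\gamma^*$ there is no solution in $C([0,\infty),H^3)$. If $\sigma_R=0$, there is $\gamma_1<\gamma^*$ such that $T_{\max}<\infty$ for all $\gamma>\gamma_1$.*

**Proof.** At $\gamma=\gamma^*$, (2.2) gives $P\ge P_0$. Suppose $P\equiv P_0$. Then $|u|^2\equiv P_0$, and $u_0=\sqrt{P_0}\,e^{\mathrm i\varphi}$. Dividing (1.1) by $u$ and taking real parts at $t=0$ gives $(s\varphi_x-3\beta\varphi_x^2)_x=0$. The continuous function $\varphi_x$ takes at most two values, so it is constant, which is excluded.

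Thus $\gamma+\delta P(t_1)>0$ for some $t_1$, and (2.3) applies. If $\sigma_R=0$, this strict inequality persists for nearby $\gamma$. ∎

To locate the threshold, write $\|\cdot\|_j$ for the $\ell^j(\mathbb Z)$ norm. For $c\in\ell^2\setminus\{0\}$ define

$$\Pi(\lambda)=\prod_k(1+\lambda|c_k|^2),\qquad\Theta(c)=\int_0^\infty\Pi(\lambda)^{-2}d\lambda,$$

so that $\Lambda(u_0)=1/\Theta(\hat u(0))$.

**Lemma 2.3.** *With $m=\|c\|_2^2$,*

$$m\le2m-\|c\|_\infty^2\le1/\Theta<2m,\qquad\|\nabla\Theta\|_2\le Cm^{-3/2}.$$

*Along a Lipschitz curve with $|c_k|'=(g+2m-|c_k|^2)|c_k|+f_k$,*

$$\Theta'=-2g\Theta-2+O(m^{-3/2}\|f\|_2).\tag{2.4}$$

**Proof.** Put $a=\|c\|_\infty$. Concavity of the logarithm gives $(1+\lambda a^2)^{m/a^2}\le\Pi<e^{\lambda m}$ for $\lambda>0$, which proves the bounds on $\Theta$. Next,

$$\sum_k\Big(\frac{\lambda|c_k|}{1+\lambda|c_k|^2}\Big)^2\le\lambda\log\Pi,\qquad\Pi\ge1+\lambda m.$$

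Therefore $\|\nabla\Theta\|_2\le C\int_0^\infty\lambda^{1/2}(1+\lambda m)^{-7/4}d\lambda=Cm^{-3/2}$, which also bounds the contribution of $f$.

For the remaining terms, the identity $\sum_k\lambda|c_k|^4/(1+\lambda|c_k|^2)=m-\partial_\lambda\log\Pi$ yields

$$(\Pi^{-2})'=2(g+2m)\lambda\,\partial_\lambda\Pi^{-2}+4m\Pi^{-2}+2\partial_\lambda\Pi^{-2}.$$

Integration in $\lambda$ gives $-2(g+2m)\Theta+4m\Theta-2$. ∎

The linear frequencies are $\omega_k=\frac s2\xi_k^2-\beta\xi_k^3$. For $k_1-k_2+k_3=k$,

$$\Phi:=\omega_{k_1}-\omega_{k_2}+\omega_{k_3}-\omega_k=(\xi_{k_1}-\xi_k)(\xi_{k_3}-\xi_k)\big(3\beta(\xi_{k_1}+\xi_{k_3})-s\big).$$

From now on we assume, as in [8], that

$$3\pi\beta n\ne sL\qquad\text{for all }n\in\mathbb Z.\tag{2.5}$$

Then $\Phi=0$ exactly when $k_1=k$ or $k_3=k$. The value $\beta=0$ satisfies (2.5).

**Theorem 2.4.** *Let $\sigma_R=0$ and $\mu,\nu\in\mathbb R$, and assume (2.5). Fix $\phi\in H^3\setminus\{0\}$ and $g\in\mathbb R$. Take $u_0=\epsilon\phi$ and $\gamma=\delta\epsilon^2g$.*

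*(i) If $g<-\Lambda(\phi)$ and $\epsilon$ is small, the solution is global and $\|u(t)\|_{H^3}=O(e^{\gamma t})$.*

*(ii) If $g>-\Lambda(\phi)$ and $\epsilon$ is small, the solution collapses. As $\epsilon\to0$,*

$$T_{\max}=\frac{1+o(1)}{2\gamma}\log\Big(1+\frac\gamma{\delta\Lambda(u_0)}\Big).$$

**Proof.** Put $\tau=\delta\epsilon^2t$ and $\hat u_k=\epsilon e^{\mathrm i\omega_kt}U_k(\tau)$. We identify $U$ with its Fourier series. Then

$$U_k'=gU_k+\sum_{k_1-k_2+k_3=k}\Big[1+\frac{\mathrm i}\delta\big(1+\mu\xi_k+\nu(\xi_{k_1}-\xi_{k_2})\big)\Big]e^{\mathrm i\Phi\tau/(\delta\epsilon^2)}U_{k_1}\bar U_{k_2}U_{k_3}.$$

Define

$$\Theta_g(\tau)=e^{-2g\tau}\Big(\frac1{\Lambda(\phi)}-2\int_0^\tau e^{2g\tau'}d\tau'\Big),\qquad b(\tau)=\|\phi\|_{H^2}\exp\int_0^\tau\Big(g+\frac2{\Theta_g}\Big)d\tau'.$$

Fix $\bar\tau$ such that $\Theta_g>0$ on $[0,\bar\tau]$. Stop the solution at $\bar\tau$, or earlier if $\|U\|_{H^2}$ reaches $1+\max_{[0,\bar\tau]}b$.

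By (2.1), the stopped solutions are bounded in $H^3$ and hence Lipschitz in $H^2$, uniformly in $\epsilon$. Along subsequences, they converge uniformly in $H^2$ and the stopping times converge. The series above is uniformly summable, and each term with $\Phi\ne0$ has time integral $O(\epsilon^2)$. Every limit thus satisfies

$$|U_k|'=(g+2\|U\|_2^2-|U_k|^2)|U_k|.$$

Lemma 2.3 gives $1/(2\Theta_g)\le\|U\|_2^2\le1/\Theta_g$, and so $\|U\|_{H^2}\le b$. Consequently, early stopping does not occur for small $\epsilon$, and these bounds hold at $\bar\tau$ up to $o(1)$.

In case (i), $\Theta_g$ is positive and grows exponentially, so $b\to0$. For large $\bar\tau$ we obtain $C_2\|u\|_{H^2}^2<|\gamma|/2$ at that time. Then (2.1) gives exponential decay in $H^2$, followed by the stated bound.

In case (ii), $\Theta_g$ first vanishes at $\tau_0=(2g)^{-1}\log(1+g/\Lambda(\phi))$. The solution reaches each $\bar\tau<\tau_0$ for small $\epsilon$. By (2.3), the remaining slow time tends to zero as $\epsilon\to0$ and then $\bar\tau\uparrow\tau_0$. ∎

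### 2.2. The critical value and the dynamics on the threshold

Theorem 2.4 leaves an undecided interval of $\gamma$ for each fixed datum. The main theorem removes this interval.

**Theorem 2.5.** *Let $\mu=\nu=\sigma_R=0$ and $\beta\ne0$, and assume (2.5). For every $K\ge1$ there are $\epsilon_0,C>0$, depending only on $K,L,\beta,\delta$, with the following property. Each nonzero $u_0\in H^1$ with $P_0\le K$ and $A_0\le\epsilon_0$ has a critical value $\gamma_c<0$ such that*

$$\Big|\frac{\gamma_c}{\delta\Lambda(u_0)}+1\Big|\le CA_0^{15/8}\tag{2.6}$$

*and the following hold.*

*(i) If $\gamma<\gamma_c$, the solution is global and $\|u(t)\|_{H^1}=O(e^{\gamma t})$.*

*(ii) If $\gamma>\gamma_c$, then $T_{\max}<\infty$. If also $\gamma\le KP_0$, then*

$$\Big|2\delta\Lambda(u_0)\int_0^{T_{\max}}e^{2\gamma t}dt-1\Big|\le\frac1K.\tag{2.7}$$

*(iii) If $\gamma=\gamma_c$, the solution is global and $P(t)$ stays between two positive constants. Either $\sup_{t\ge0,\,k}e^{c|k|}|\hat u_k(t)|<\infty$ for some $c>0$, or, as $t\to\infty$,*

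$$P(t)\to\frac{|\gamma_c|}{2\delta},\qquad\max_k|\hat u_k(t)|\to0,\qquad\|u(t)\|_{H^r}\to\infty\ \text{ for all }r>0.\tag{2.8}$$

*In particular, (2.8) holds whenever $u_0$ is not real analytic.*

For the proof, put $\kappa=\delta+\mathrm i$ and $v_k=\hat u_k\exp(-\mathrm i\omega_kt-2\mathrm i\int_0^tP)$. With products of sequences taken componentwise,

$$v'=hv+\kappa\big(N_t(v)-|v|^2v\big),\qquad h=\gamma+2\delta P,\tag{2.9}$$

where

$$N_t(v)_k=\sum_{\substack{k_1-k_2+k_3=k\\k_1,k_3\ne k}}e^{\mathrm it\Phi}v_{k_1}\bar v_{k_2}v_{k_3}.$$

Let $B_t(v)$ be the same sum with the additional factor $1/(\mathrm i\Phi)$. Fix $p=16/3$, so that $\|c\|_p\le\|c\|_2^{3/8}\|c\|_\infty^{5/8}$. A *weight* is an even sequence $w\ge1$ with $w_{j+k}\le w_jw_k$.

The next lemma is proved in Appendix A.

**Lemma 2.6.** *There are $\rho_0,C>0$, depending only on $L,\beta,\delta$, with the following property. Let $H\ge1$ and $I=[t_0,t_0+1/(100H)]$, and suppose*

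$$|\gamma|+4\delta P(t_0)\le H,\qquad\rho:=\|v(t_0)\|_p\le\rho_0.$$

*Then the solution exists on $I$, with $P\le2P(t_0)$. There is $z\in C^1(I,\ell^2)$, equal to $v-\kappa B_t(v)$ at both ends of $I$, such that*

$$z'=hz-\kappa|z|^2z+\mathcal E\tag{2.10}$$

*and the following hold on $I$.*

*(a) If $w$ is a weight and $\rho_w:=\|wv(t_0)\|_p\le2\rho_0$, then $\|wv\|_p$ and $\|wz\|_p$ lie in $[\rho_w/2,2\rho_w]$, and*

$$\|w(z-v)\|_2\le C\rho_w^3,\qquad\|w\mathcal E(t)\|_2\le C\big(|h(t)|+H\rho_w^2\big)\rho_w^3.$$

*(b) Let a dot denote $\partial_\gamma$ at fixed $H,t_0$. Put $V=\sup_I\|\dot v\|_2$ and $\|h\|=\sup_I|h|$. Then*

$$\|\dot z-\dot v\|_2\le C(\rho^2V+\rho^3\|\dot h\|),\qquad\|\dot{\mathcal E}\|_2\le C\big((\|h\|+H\rho^2)\rho^2V+\rho^3\|\dot h\|\big).$$

*(c) If $v_k$ decays exponentially in $|k|$ at the right end of $I$, it does so uniformly on $I$.*

Applying the lemma on consecutive intervals, called steps, produces a continuous, piecewise $C^1$ function $z$. Differential inequalities below hold almost everywhere.

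**Proof of Theorem 2.5.**

*1. A criterion for decay.* We claim that, for a small fixed $\rho_1$, the conclusion of (i) holds if $\gamma<0$ and, at some time,

$$P<|\gamma|/(4\delta),\qquad\|v\|_p<\rho_1.\tag{2.11}$$

Choose $w_k=1+c|k|$ with $c$ so small that $wv$ satisfies the same strict bounds. Start Lemma 2.6 at that time with $H=1+3|\gamma|$.

As long as $\|wv\|_2^2\le|\gamma|/(3\delta)$ and $\|wv\|_p\le2\rho_1$, we have $\gamma\le h\le\gamma/3$ and $H\rho_w^2\le C|\gamma|$. Hence $\|w\mathcal E\|_2\le C|\gamma|\rho_1^2\|wz\|_p$. Since $\operatorname{Re}\kappa>0$,

$$\|wz\|_j'\le\tfrac\gamma4\|wz\|_j,\qquad j=2,p.$$

Moreover $\|wz\|_j=(1+O(\rho_1^2))\|wv\|_j$, so the assumed bounds persist. The $H^1$ norm decays exponentially, and (2.1) improves the rate to $e^{\gamma t}$.

*2. Slow variables.* Fix $D=12K(1+2K/\delta)$ and $H=1+30\delta DK$. Construct $z$ starting from $t=0$, and set

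$$\tau=\delta P_0t,\quad g=\frac\gamma{\delta P_0},\quad\theta=\frac h{\delta P_0},\quad\zeta=\frac z{\sqrt{P_0}},\quad m=\|\zeta\|_2^2,\quad a=\|\zeta\|_\infty.$$

Assume $|g|\le D$. From here on, primes mean $\partial_\tau$, constants may depend on $K$, and $\eta=A_0^{1/8}$ is small. Initially, $m=1+O(\eta)$ and $a\le CA_0/\sqrt{P_0}$.

Let $\mathcal I$ be the maximal interval starting at $0$ on which

$$1/8\le m\le D,\qquad a\le24\sqrt D\,a(0).$$

On $\mathcal I$ we have $P_0a^{1/8}\le C\eta$ and $\rho^2\le CP_0a^{5/4}\le C\eta$. Thus Lemma 2.6 applies on every step that begins in $\mathcal I$. It gives

$$\zeta'=\theta\zeta-\frac\kappa\delta|\zeta|^2\zeta+E=(g+2m)\zeta-\frac\kappa\delta|\zeta|^2\zeta+F,\tag{2.12}$$

where

$$\|E\|_2\le CP_0(|\theta|+a^{5/4})a^{15/8},\qquad|\theta-g-2m|+\|F\|_2\le CP_0a^{15/8}\le CA_0^{15/8}.\tag{2.13}$$

In particular, $(g+2m)'=4m(g+2m)+O(a^{15/8})$, with $4m\ge1/2$. Integrating backward from any $\tau_2\in\mathcal I$ gives

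$$|\theta(\tau)|\le Ce^{-(\tau_2-\tau)/2}+C\sup_{[\tau,\tau_2]}a^{15/8}.\tag{2.14}$$

*3. The spectrum cannot concentrate.* First consider an interval on which

$$\|E\|_2\le a^3/10.\tag{2.15}$$

Put $r_k=|\zeta_k|/a$. Since $a'\le(\theta-a^2)a+\|E\|_2$,

$$r_k'\ge a^2\big(\tfrac9{10}-r_k^2\big)r_k-|E_k|/a.\tag{2.16}$$

The right side is positive near $r_k=1/2$. Hence the finite set $\mathcal A=\{k:r_k\ge1/2\}$ can only grow. Define

$$\mathcal N=\sum_k\min(4r_k^2,1)=\#\mathcal A+4S^2,\qquad S^2=\sum_{k\notin\mathcal A}r_k^2.$$

By (2.16), $\mathcal N'\ge8a^2S(\frac{13}{20}S-\frac1{10})$. If the fractional part of $\mathcal N$ is at least $1/4$, then $S\ge1/4$ and $\mathcal N'>0$. Therefore $\lfloor\mathcal N\rfloor$ is nondecreasing. Since $1\le m/a^2\le\mathcal N\le4m/a^2$, the ratio $m/a^2$ can fall by at most a factor $8$ on such an interval.

We now show that

$$a(\tau_2)\le12\sqrt D\,a(\tau_1)\qquad\text{for all }\tau_1\le\tau_2\text{ in }\mathcal I.\tag{2.17}$$

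Otherwise there is an interval $[\tau_1,\tau_2]$ on which $a$ passes from some $\alpha$ to $12\sqrt D\alpha$ and stays between these values. Let $\ell=3\log(2+1/\alpha)$.

For $\tau_1\le\tau\le\tau_2-\ell$, (2.14) gives $|\theta|\le Ca^{5/4}$. Then $\|E\|_2\le CP_0a^{25/8}\le C\eta a^3$, so (2.15) holds. The rest of the interval has length at most $\ell$, and there (2.12) gives

$$\big(\log(m/a^2)\big)'\ge-4\|E\|_2/a\ge-C\eta\alpha^{3/4}.$$

Since $\alpha^{3/4}\ell$ is bounded, this part costs at most a factor $2$. Altogether, $144D\le16\,m(\tau_2)/m(\tau_1)\le128D$, a contradiction.

By (2.17), all the estimates above hold up to the first time $\tau_*(g)\in(0,\infty]$ at which $m$ equals $1/8$ or $D$.

*4. Monotonicity in $\gamma$.* We claim that

$$\partial_g\log m(\tau)\ge\tau\qquad\text{for }\tau<\tau_*(g).\tag{2.18}$$

Let a dot now mean $\partial_g$. On one step, put $U=\sqrt{P_0}+\sup_I\|\dot v\|_2$. Since $\dot h=\delta P_0+4\delta\operatorname{Re}\langle v,\dot v\rangle$, Lemma 2.6(b) gives

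$$\|\dot z-\dot v\|_2\le C\rho^2U,\qquad\|\dot{\mathcal E}\|_2\le CP_0\rho^2U.$$

By the choice of $H$, we have $|h|\le H$ and $|\dot h|\,\|z\|_2\le HU$. Differentiating (2.10) thus gives $\|\partial_t\dot z\|_2\le4HU$, so $\dot z$ varies by at most $U/25$ on the step. It follows that $U\le2\sqrt{P_0}(1+\|\dot\zeta\|_2)$ at every time of the step. Since $F=E+2P_0^{-1}(\|v\|_2^2-\|z\|_2^2)\zeta$,

$$\|F\|_2\le C\eta,\qquad\|\dot F\|_2\le C\eta(1+\|\dot\zeta\|_2).\tag{2.19}$$

Write

$$\psi=\zeta/\sqrt m,\qquad\psi_k=R_ke^{\mathrm i\varphi_k},\qquad\dot\psi_k=(X_k+\mathrm iY_k)e^{\mathrm i\varphi_k},$$

$$y=\tfrac12\partial_g\log m,\qquad q=\sum R_k^4\le1,\qquad J=\sum R_k^3X_k.$$

Then $\sum R_kX_k=0$. Apart from the terms containing $F$ or $\dot F$, (2.12) gives

$$\begin{aligned}
R_k'&=m(q-R_k^2)R_k,\\
y'&=1+2(2-q)my-4mJ,\\
X_k'&=m\big[2y(q-R_k^2)R_k+4JR_k+(q-3R_k^2)X_k\big],\\
Y_k'&=m\big[(q-R_k^2)Y_k-2\delta^{-1}R_k^2(yR_k+X_k)\big].
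\end{aligned}$$

To control the term with $\delta^{-1}$, we give $Y_k$ little weight unless $R_k$ is small. Fix a small $\epsilon_1=\epsilon_1(\delta)$, and let $\chi(R)=(1+R^2/R_*^2)^{-\epsilon_1/2}$ with $R_*^{\epsilon_1/2}=\epsilon_1$. On $[0,1]$,

$$|R\,\partial_R\chi|\le\epsilon_1\chi,\qquad R^2\sqrt\chi\le\epsilon_1.$$

Define

$$Z^2=\sum_k\big(X_k^2+\chi(R_k)Y_k^2\big)=\sum_k\Big(\chi(R_k)|\dot\psi_k|^2+\frac{1-\chi(R_k)}{R_k^2}\big(\operatorname{Re}\bar\psi_k\dot\psi_k\big)^2\Big).$$

This form is equivalent to $\|\dot\psi\|_2^2$. Its coefficients are smooth in $\psi_k$, including at $\psi_k=0$, so the polar computation extends to vanishing modes. Restoring the remainders by (2.19), we obtain

$$\tfrac12(y^2)'\ge y+2my^2-4myJ-\mathcal R,\qquad\tfrac12(Z^2)'\le mZ^2-2myJ+\mathcal R,$$

where

$$\mathcal R=C_\delta\epsilon_1m(y^2+Z^2)+C\eta(1+|y|+Z)(|y|+Z)$$

and $C_\delta$ depends only on $\delta$.

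The terms with $J$ cancel in the derivative of $\mathcal C=y^2-2Z^2$. In the cone $\{y>0,\ \mathcal C>0\}$, choosing first $\epsilon_1$ and then $\eta$ small gives

$$\tfrac12\mathcal C'\ge y+my^2-3\mathcal R\ge y/2.$$

The value $\zeta(0)$ is independent of $g$. Thus, for small $\tau$, $y\ge\tau/2$ and $Z\le C(\eta\tau+\tau^2)$, so $(y,Z)$ enters the cone immediately. It cannot leave, and $\mathcal C'\ge\sqrt{\mathcal C}$. Hence $y\ge\sqrt{\mathcal C}\ge\tau/2$, which is (2.18).

*5. Existence and uniqueness of $\gamma_c$.* Let $\mathcal G_+$ be the set of $g\in\mathbb R$ for which $\gamma+\delta P>0$ at some time. Let $\mathcal G_-$ be the set of $g<0$ for which (2.11) holds at some time. Both sets are open. They imply collapse and decay respectively, so they are disjoint. They contain $(-1,\infty)$ and $(-\infty,-4)$ respectively. Hence some $g_c\in[-4,-1]$ belongs to neither.

For $g\in[-4,-1]$, an exit at $m=D$ implies $g\in\mathcal G_+$, and an exit at $m=1/8$ implies $g\in\mathcal G_-$. Thus $\tau_*(g_c)=\infty$.

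Take any other $g_1\in[-4,-1]$, and let $\bar\tau$ be the infimum of $\tau_*$ over the closed interval between $g_c$ and $g_1$. By (2.18), $|g_1-g_c|\bar\tau\le\log(8D)$. The infimum is attained, because $\tau_*$ is lower semicontinuous. At time $\bar\tau$, $m$ is strictly increasing in $g$ and lies in $[1/8,D]$. The exit must therefore occur at $g_1$. It is at $m=D$ if $g_1>g_c$, and at $m=1/8$ if $g_1<g_c$.

We conclude that $\mathcal G_+=(g_c,\infty)$ and $\mathcal G_-=(-\infty,g_c)$. Set $\gamma_c=\delta P_0g_c$.

*6. The value of $\gamma_c$ and the collapse time.* By Lemma 2.3 and (2.13),

$$\big(e^{2g\tau}\Theta(\zeta)\big)'=-2e^{2g\tau}\big(1+O(A_0^{15/8})\big),\qquad\Theta(\zeta(0))=\frac{P_0}\Lambda+O(A_0^{15/8}).\tag{2.20}$$

At $g=g_c$, $\Theta$ is bounded, and integration over $[0,\infty)$ proves (2.6).

For $g_c<g\le K/\delta$, the exit occurs at $m=D$. This follows from part 5 if $g\le-1$, and from $P'\ge0$ if $g>-1$. Put $\Psi=2\int_0^{\tau_*}e^{2g\tau}d\tau$. By (2.20), $\Psi\le2$, and so $e^{2g\tau_*}=1+g\Psi\le1+2K/\delta$. Using $\Theta(\zeta(\tau_*))\le1/D$, and (2.3) after the exit, we find

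$$\Big|2\delta P_0\int_0^{T_{\max}}e^{2\gamma t}dt-\frac{P_0}\Lambda\Big|\le\frac{3(1+2K/\delta)}D+C\eta\le\frac1{2K}.$$

Multiplication by $\Lambda/P_0<2$ gives (2.7).

*7. The threshold solution.* Let $g=g_c$. Since $\tau_*=\infty$, the solution is global and $P$ is comparable to $P_0$. Letting $\tau_2\to\infty$ in (2.14) and using (2.17) gives

$$|\theta(\tau)|\le Ca(\tau)^{15/8}.\tag{2.21}$$

Hence (2.15) holds at all times. By (2.17), either $a\to0$ or $\inf a>0$.

If $a\to0$, then $h\to0$ and $\|v\|_\infty\to0$. These are the first two limits in (2.8). The third follows because the power in any fixed finite set of modes tends to zero while the total power does not.

Suppose instead that $\inf a>0$. The set $\mathcal A$ grows and has bounded cardinality, so it is constant from the start $\tau_0$ of some step onward. Choose $c>0$ with $e^{c|k|}\le2$ on $\mathcal A$. For $Q\ge1$ define

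$$w_k=\min(e^{c|k|},Q),\qquad S_Q(\tau)=\Big(\sum_{k\notin\mathcal A}w_k^2r_k^2\Big)^{1/2},\qquad\bar S(Q)=\sup_{\tau\ge\tau_0}S_Q.$$

The sequence $w$ is a weight. The function $\bar S$ is finite and continuous, since $\bar S(Q)\le\bar S(Q')\le(Q'/Q)\bar S(Q)$ for $Q'\ge Q$.

Assume $\bar S(Q)\le1$. Then $\|w\zeta\|_p\le2\|\zeta\|_p+a\le3\|\zeta\|_p$, and the same holds for smaller $Q$. On each step, Lemma 2.6(a) gives $\rho_w\le6\rho+C\rho_w^3$ as long as $\rho_w\le2\rho_0$. Continuity from $Q=1$ yields $\rho_w\le7\rho$. With (2.21), this gives $\|wE\|_2\le C\eta a^3\le a^3/10$. By (2.16),

$$S_Q'\ge a^2\big(\tfrac{13}{20}S_Q-\tfrac1{10}\big).$$

Since $S_Q$ is bounded and $\inf a>0$, this forces $\bar S(Q)\le1/2$.

For $Q=1$, the last differential inequality follows directly from (2.15). By continuity, $\bar S(Q)\le1/2$ for every $Q$. Letting $Q\to\infty$ bounds $\|e^{c|k|}v\|_p$ uniformly for $\tau\ge\tau_0$. Lemma 2.6(c) extends exponential decay, with a smaller $c$, over the finitely many earlier steps. This is the first alternative in (iii). ∎

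**Corollary 2.7.** *For coefficients as in Theorem 2.5 and every $\gamma<0$, there is a smooth global solution satisfying (2.8) with $\gamma_c=\gamma$.*

**Proof.** Take $K\ge\max(1,|\gamma|/\delta)$. Choose a smooth nonanalytic $\phi$ with power $|\gamma|/\delta$ and Fourier coefficients of modulus at most $\epsilon_0$. The conditions defining $\mathcal G_\pm$ are open in $(u_0,\gamma)$, so $c\mapsto\gamma_c(c\phi)$ is continuous on $(0,1]$. It lies in $[4c^2\gamma,c^2\gamma]$, and therefore takes the value $\gamma$. ∎

## 3. Conditions for collapse: three types of initial data

We evaluate $\Lambda$ on the families considered in [1], periodized where necessary. All limits below are taken under the hypotheses of Theorem 2.4 or 2.5.

### 3.1. Continuous waves and their superpositions

If $u_0$ consists of $n$ modes of equal modulus, then

$$\Lambda=\Big(2-\frac1n\Big)P_0.$$

For $n=1$ this recovers (1.3). For $u_0=\epsilon\cos(\pi x/L)$ and $\epsilon\to0$, the threshold is asymptotic to $\frac32\gamma^*$. At $\gamma=0$, the collapse time is asymptotic to two thirds of the bound (1.3).

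### 3.2. Sech-profiled initial conditions

For $u_0=\epsilon\sum_j\operatorname{sech}((x-2jL)/\ell)$, we have $A_0=\pi\epsilon\ell/(2L)$ and $P_0\ge\epsilon^2\ell/L$. By (1.4),

$$2-\frac{\pi^2\ell}{4L}\le\frac\Lambda{P_0}<2.$$

With $\ell=1$ and $L=50$, preventing collapse at small amplitude requires a loss greater than $1.95|\gamma^*|$.

If instead $\ell\to0$ at any fixed power, the amplitude tends to infinity while $A_0\to0$. Theorem 2.5 then applies and gives $\gamma_c\to2\gamma^*$.

### 3.3. Tanh²-profiled initial conditions

For $u_0=\epsilon\big(1-\sum_j\operatorname{sech}^2(x-2jL)\big)$, the fraction $f$ of the power outside the zero mode is $O(1/L)$. From $\Pi\le(1+\lambda P_0)e^{\lambda fP_0}$ we obtain

$$1\le\frac\Lambda{P_0}\le1+O\Big(\frac{\log L}L\Big).$$

The correction to (1.3) is thus small for a dip on a long background.

## 4. Conclusions

The mean power alone does not determine whether a solution collapses. Without the Raman term, $\gamma^*$ is the threshold only for plane waves. At small amplitude the threshold is asymptotically $-\delta\Lambda$, and $\Lambda$ also gives the collapse time.

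For the third-order equation with small Fourier coefficients, a single critical value separates collapse from decay. At that value, all nonanalytic data send their power to arbitrarily high frequencies. This gives an infinite-time form of the collapse of higher-order norms that was raised as a question in [1].

Theorem 2.5 does not cover $\beta=0$, derivative nonlinearities, or large Fourier coefficients. In particular, we have not located the threshold in the regime of the simulations in [1], which include the Raman term.

## Appendix A. Derivation of Eq. (2.10)

We prove Lemma 2.6. Set $\varepsilon=1/200$ and $b=\frac12+\varepsilon$, and let $X_j^b=\ell^j(\mathbb Z;H^b(\mathbb R))$. We also write $N_t$ and $B_t$ for the associated trilinear maps.

### A.1. Trilinear estimates

We first show that

$$\|N_t(f_1,f_2,f_3)\|_{X_2^{b-1}}\le C\prod_j\|f_j\|_{X_p^b},\qquad\|B_t(c_1,c_2,c_3)\|_2\le C\prod_j\|c_j\|_p.\tag{A.1}$$

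For $\beta=0$, a related gain of summability was proved by Christ [14].

*Counting.* Put $k_4=k$ and $\vartheta=sL/(3\pi\beta)\notin\mathbb Z$, and let $n_j=(-1)^{j+1}(k_j-\vartheta/2)$. Then $\sum n_j=0$ and $\Phi=-\beta(\pi/L)^3\sum n_j^3$. Fix an index $i$ and the value of $k_i$, and put $x_j=n_i+n_j$ for $j\ne i$. We have

$$\sum_{j\ne i}x_j=2n_i,\qquad\Phi=-3\beta(\pi/L)^3\prod_{j\ne i}x_j.$$

Each $x_j$ ranges in a translate of $\mathbb Z$. On nonresonant quadruples, $|x_j|\ge\operatorname{dist}(\vartheta,\mathbb Z)$.

Divide the quadruples with $|\Phi|\le CR$ according to the dyadic sizes of the $x_j$. This gives $O(\log^3(2R))$ classes. In a class $\Gamma$ with ordered sizes $M_1\le M_2\le M_3$, we have $M_1M_2M_3\le CR$, and:

- $\#\Gamma\le CM_1M_2\le CR^{2/3}$;
- each $x_j$ takes at most $CM_2$ values, because the sum of the three is fixed;
- if one $x_j$ is also fixed, only $O(1)$ quadruples have $\Phi$ in a given unit interval.

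The last statement holds because $\Phi$ is then a quadratic polynomial in the remaining variable, with leading coefficient bounded away from zero.

*Estimate for $N_t$.* By duality, it suffices to bound

$$\sum\int_{\lambda_4=\Phi+\lambda_1-\lambda_2+\lambda_3}\frac{\prod_{j=1}^4c_j(k_j)G_j(k_j,\lambda_j)}{\langle\lambda_1\rangle^b\langle\lambda_2\rangle^b\langle\lambda_3\rangle^b\langle\lambda_4\rangle^{1-b}}.$$

Here all factors are nonnegative, $\|G_j(k,\cdot)\|_{L^2}=1$, and $\|c_j\|_{p_j}=1$ with $(p_j)=(p,p,p,2)$.

Restrict to $R\le\max_j\langle\lambda_j\rangle<2R$, with $R$ dyadic. Then $|\Phi|\le CR$, and the expression has the form $\sum\mathcal K_R\prod c_j(k_j)$. Where $\langle\lambda_j\rangle$ is the maximum, the Cauchy–Schwarz inequality and $2b>1$ bound the contribution to $\sum_\Gamma\mathcal K_R$ by

$$CR^{\varepsilon-1/2}(\#\Gamma)^{1/2}\Big(\sum_\Gamma\int G_j(k_j,\lambda)^2\langle\lambda\pm\Phi\rangle^{-2b}d\lambda\Big)^{1/2}.$$

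Group the last sum by the value of $x_j$, or by any one of the $x_l$ if $j=i$. There are at most $CM_2$ groups. In each, $k_j$ is fixed and the contribution is $O(1)$. The bound is therefore $CR^{\varepsilon-1/2}(M_1M_2^2)^{1/2}\le CR^\varepsilon$. Applying the same inequality to a single quadruple as well, we obtain

$$\sup\mathcal K_R\le CR^{\varepsilon-1/2},\qquad\sum_{k_i\text{ fixed}}\mathcal K_R\le CR^\varepsilon\log^3(2R).\tag{A.2}$$

Since $\sum1/p_j=1+3/48$, Hölder's inequality gives

$$\sum\mathcal K_R\prod_jc_j\le\Big(\sum\mathcal K_R\prod_jc_j^{p_j}\Big)^{\frac1{48}}\prod_i\Big(\sum\mathcal K_Rc_i^{p_i}\Big)^{\frac1{p_i}-\frac1{48}}\le CR^{\varepsilon-\frac1{96}}\log^3(2R).$$

This is summable over dyadic $R$.

*Estimate for $B_t$.* By the counting above, the kernel $1/|\Phi|$ restricted to $\langle\Phi\rangle\sim R$ also satisfies (A.2). The same application of Hölder's inequality completes the proof of (A.1).

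The diagonal term $f_1\bar f_2f_3$ obeys the first bound in (A.1), because $H^b$ is an algebra and $p\le6$. All these estimates use only moduli of Fourier transforms. They therefore hold with any weight inserted in every norm, with the same constants.

### A.2. Construction on one step

Put $\Delta=1/(100H)$, $t_1=t_0+\Delta$, $v^0=v(t_0)$ and $W_t(v)=N_t(v)-|v|^2v$. First regard $h$ as a given function on $I$ with $\|h\|\le10H$, and set $G(t)=\exp\int_{t_0}^th$. Let $\chi_0$ be a smooth cutoff equal to $1$ on $[t_0-1,t_0+1]$.

We use two standard facts. First, $\|\chi_0\int_{t_0}^tf\|_{H^b}\le C\|f\|_{H^{b-1}}$ [19]. Second, indicators of intervals are uniformly bounded multipliers on $H^{b-1}$, since $|b-1|<1/2$. By superposition, $\mathbf 1_If$ is then a multiplier with norm at most $C(|f(t_0)|+\|f'\|_{L^1(I)})$.

By (A.1), for small $\rho_0$ and $\rho_w\le8\rho_0$, the equation

$$\tilde v=\chi_0v^0+\kappa\chi_0\int_{t_0}^t\mathbf 1_IG^2W_{t'}(\tilde v)\,dt'$$

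is solved by contraction in the weighted space $X_p^b$, and

$$\|w(\tilde v-\chi_0v^0)\|_{X_2^b}\le C\rho_w^3.\tag{A.3}$$

By uniqueness, the fixed point does not depend on $w$.

Taking $w_k=1+c|k|$ with small $c$ shows that $G\tilde v$ is a bounded $H^1$ solution of (2.9) with the given $h$. Now use the actual $h$ for as long as the solution exists and $P\le2P(t_0)$, and extend it by zero afterward. Then $\|h\|\le H$, and uniqueness in $H^1$ gives $v=G\tilde v$. By (A.3),

$$\|v\|_2\le e^{1/100}(1+C\rho^2)\|v^0\|_2.$$

Hence the solution exists on all of $I$, with $P<2P(t_0)$.

Define $z=v-\kappa B_t(v)$ at $t_0$ and $t_1$, and put

$$d=\frac{z(t_1)}{G(t_1)}-z(t_0),\qquad z(t)=G(t)\Big(z(t_0)+\frac{t-t_0}\Delta\,d\Big).$$

Since $\int_IN_t(v^0)dt=B_{t_1}(v^0)-B_{t_0}(v^0)$,

$$d+\kappa\Delta|v^0|^2v^0=\kappa\int_I\big(G^2W_t(\tilde v)-W_t(v^0)\big)dt-\kappa\big(G(t_1)^2B_{t_1}(\tilde v(t_1))-B_{t_1}(v^0)\big).$$

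By (A.1) and (A.3), the right side has weighted $\ell^2$ norm at most $C(\Delta\|h\|+\rho_w^2)\rho_w^3$. Also $\|w(z-v^0)\|_p\le C(\Delta\|h\|+\rho_w^2)\rho_w$. Thus (2.10) holds with $\mathcal E=Gd/\Delta+\kappa|z|^2z$, and

$$\|w(z-v)\|_2\le C\rho_w^3,\qquad\|w\mathcal E\|_2\le C(\|h\|+H\rho_w^2)\rho_w^3.\tag{A.4}$$

For the actual solution, (A.3) gives

$$|P(t)-P(t_0)|\le3\Delta\|h\|P(t_0)+CP(t_0)^{1/2}\rho^3.$$

Because $4\delta P(t_0)\le H$, this implies $\|h\|\le2|h(t)|+CH\rho^2$ for every $t\in I$. Together with (A.3) and (A.4), this proves (a).

The maps $(v^0,h)\mapsto z-v$ and $(v^0,h)\mapsto\mathcal E$ are built from bounded real-multilinear maps, exponentials and a uniform contraction. After reducing $\rho_0$, they extend holomorphically to the complexified balls $\|v^0\|_p<8\rho_0$, $\|h\|<10H$, with the bounds (A.4). Cauchy's estimate, with radius $\rho$ in $v^0$ and radius $H$ in $h$, gives (b).

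For (c), choose $c>0$ so small that $\|e^{c|k|}v(t_1)\|_p\le4\rho_0$. The same contraction, run backward from $t_1$ with this weight, gives the required decay on $I$. ∎
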